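\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\GQp}{G_{\Q_p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
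\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[Nonvanishing of $a_p$ for exceptional residual images]
{A short proof of the nonvanishing of $a_p$ for eigenforms with exceptional residual image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao proved that if a $p$-adic Galois representation of a level one cuspidal
eigenform $f$ has residual image of order prime to $p$, then $a_p(f)\neq0$ and
no $p$-adic representation of $f$ is locally induced. We give a short proof for
all $p$, including a proof of the congruence of Hatada on which the result
depends. Bao also states a finiteness theorem for locally induced lifts under a
class number hypothesis. We point out a gap in its proof, and prove it under an
additional condition on units. This condition is equivalent to the vanishing of
the tangent space asserted in the original argument.
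\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $K$ be the unramified quadratic extension of $\Q_p$.
A two-dimensional representation of $G_\Q$ is \emph{locally induced} if its
restriction to $\GQp$ is induced from a character of $G_K$. A semisimple
representation $\rhobar:G_\Q\to\GL_2(\Fbar)$ is \emph{exceptional} if its image
has order prime to $p$. We are concerned with a question studied by Bao
\cite{Bao}.

\begin{question*}
Which lifts of an exceptional $\rhobar$ can be both unramified outside
$\{p,\infty\}$ and locally induced?
\end{question*}

The representation $\rho_f$ of a level one eigenform $f$ is locally induced
exactly when $a_p(f)=0$, so the question is related to Lehmer's problem.
Calegari and Talebizadeh Sardari \cite{CS} showed that for each $p$ only
finitely many such $f$ have $a_p(f)=0$. Our main purpose is to give a simpler
proof of the following theorem \cite[Theorem 1.0.1]{Bao}.

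\begin{thm}[Bao]\label{Main}
Let $f=\sum a_nq^n$ be a normalized cuspidal eigenform of level one, with
coefficient field $E$. If $\rhobar_f$ is exceptional for one embedding
$E\hookrightarrow\Qpbar$, then $a_p\neq0$, and $\rho_f$ is not locally induced
for any embedding $E\hookrightarrow\Qpbar$.
\end{thm}

Bao's second result \cite[Theorem 1.0.2]{Bao} concerns lifts that need not be
modular. We prove the following version of it, in which $\Reg$ is an explicit
mod $p$ regulator map on units (Definition \ref{RegDef}).

\begin{thm}\label{Finite}
Let $\rhobar$ be exceptional, locally induced and unramified outside
$\{p,\infty\}$, and let $L$ be the field cut out by $\mathrm P\rhobar$. Assume
that
\begin{enumerate}
\item[(C)] $p\nmid\#\Cl(L^H)$ for some cyclic subgroup $H$ of $\Gal(L/\Q)$;
\item[(U)] $\Reg(u)\neq0$ for some unit $u$ of $L$.
\end{enumerate}
Then each locally induced lift of $\rhobar$ to $\GL_2(\Qpbar)$ unramified
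outside $\{p,\infty\}$ is a twist of a representation with finite image.
\end{thm}

\begin{example}\label{Ex}
Let $p=59$ and let $\rhobar$ come from the cusp form of weight $16$ and level
one. As recorded in \cite[Example 1.0.3]{Bao}, it is locally induced with
projective image $S_4$, and $L$ has class number one. We check (U) by hand in
\S\ref{ExProof}, so the finiteness asserted in that example does hold.
\end{example}

\begin{remark}
Condition (C) holds when $\rhobar$ is \emph{nicely exceptional} in the sense of
\cite[Definition 3.2.5]{Bao}, and Bao states Theorem \ref{Finite} for nicely
exceptional $\rhobar$ without assuming (U). \emph{We do not prove that
statement}, and we have no counterexample to it. One step of its proof in
\cite{Bao} is incorrect, and the tangent space claimed to vanish there is zero
if and only if (U) holds; see Remark \ref{Gap}. None of this affects Theorem
\ref{Main}.
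\end{remark}

\subsection*{Sketch of the proof}
Suppose that $p$ is odd and $a_p=0$. Then $p\equiv7\pmod8$ by a congruence of
Hatada \cite{Hatada}, and so an element of inertia with residual determinant
$-1$ has projective order divisible by $8$. If the image is exceptional, it
therefore has an abelian quotient of order $4$. The Kronecker--Weber theorem
gives $p\equiv1\pmod4$, a contradiction.

The idea of comparing Hatada's congruence with the order of inertia is Bao's.
The proof in \cite{Bao} computes that order from Breuil's description of
$\rho_f|_{\GQp}$ \cite{Breuil}, shows that the projective image is $S_4$ or
$A_5$, and lists the possible decomposition and inertia groups. It quotes
\cite{Hatada} for the congruence and \cite[\S2.6]{CS} for $p=2$. Our proof needs
neither Breuil's formula nor the analysis of subgroups, and it proves the two
quoted inputs in the form required. The congruence is reduced to the fact that
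the surface of an octahedron is simply connected.

Theorem \ref{Main} is proved in \S2. In \S3 we prove Theorem \ref{Finite} by
applying Artin reciprocity to the first nontrivial congruence layer of a lift.
This use of units and class groups for images of order prime to $p$ goes back
at least to Boston and Mazur \cite{BM}.

\subsection*{Notation and Conventions}
We write $G_F$ for the absolute Galois group of a field $F$, and fix
$\overline\Q\hookrightarrow\Qpbar$, so that $\GQp\subset G_\Q$. The inertia
subgroup of $\GQp$ is $I_p$, and $\eta:\GQp\to\{\pm1\}$ is the character with
kernel $G_K$. Homomorphisms are continuous. The semisimplified reduction of
$\rho$ is $\rhobar$, and $\mathrm P\rho$ is the projectivization of $\rho$. A
representation is locally induced if and only if, in some basis, $G_K$ acts by
diagonal matrices and the rest of $\GQp$ by antidiagonal matrices. References to
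\cite{Bao} follow the arXiv version.

\section{Galois Representations}

\subsection{Preliminaries}
In this section $f$ is a normalized cuspidal eigenform of level one. Its weight
$k$ is even and at least $12$. We use three standard facts.

\begin{enumerate}
\item[(F1)] (Kronecker--Weber.) An abelian number field unramified outside
$\{p,\infty\}$ lies in some $\Q(\zeta_{p^n})$. In particular it is totally
ramified at $p$, and its degree divides $p^{n-1}(p-1)$.

\item[(F2)] A finite subgroup of $\PGL_2(\Fbar)$ of order prime to $p$ is
cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$
\cite[Prop.~16]{Serre}.

\item[(F3)] For each embedding $E\hookrightarrow\Qpbar$, the representation
$\rho_f$ is unramified outside $\{p,\infty\}$ and has determinant $\chi^{k-1}$,
where $\chi$ is the cyclotomic character. It is crystalline at $p$. On its
(contravariant) filtered $\varphi$-module, the filtration jumps at $0$ and
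$k-1$, and $\varphi$ has characteristic polynomial $X^2-a_pX+p^{k-1}$
\cite{Deligne,Scholl,Saito}. The functor taking a crystalline representation to
its filtered $\varphi$-module is a fully faithful tensor functor with weakly
admissible values \cite{Fontaine}.
\end{enumerate}

We also need the following congruence, which we prove in \S\ref{HatadaProof}.

\begin{prop}[Hatada]\label{Cong}
If $p$ is odd, then $(a_p-1-p)/8$ is an algebraic integer.
\end{prop}

\subsection{Locally induced Galois representations}
The next lemma is well known. One direction is a weak form of
\cite[Prop.~3.1.2]{Breuil}.

\begin{lem}\label{Induced}
For any embedding $E\hookrightarrow\Qpbar$, the representation $\rho_f$ is
locally induced if and only if $a_p=0$.
\end{lem}

\begin{proof}
Put $r=\rho_f|_{\GQp}$. Twisting by $\eta$ changes $\varphi$ to $-\varphi$ and
keeps the filtration. If $r$ is induced from $G_K$, then $r\cong r\otimes\eta$,
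and so $a_p=-a_p$.

Conversely, suppose $a_p=0$, so that $\varphi^2=-p^{k-1}$. Let $v$ span
$\mathrm{Fil}^{k-1}$. The eigenvalues of $\varphi$ have valuation
$(k-1)/2<k-1$, so by weak admissibility $v$ is not an eigenvector. The linear
map $v\mapsto v$, $\varphi v\mapsto-\varphi v$ preserves the filtration and
anticommutes with $\varphi$. Hence there is an invertible matrix $J$ with
$r(g)Jr(g)^{-1}=\eta(g)J$ for all $g$. Being conjugate to $-J$, it has two
distinct opposite eigenvalues. Its eigenlines are preserved by $G_K$ and
exchanged by the rest of $\GQp$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{MainProof}
By Lemma \ref{Induced} it suffices to show that $a_p\ne0$. Suppose that
$a_p=0$, and take an embedding for which $\rhobar_f$ is exceptional. Then
$\rho_f$ is locally induced, and (F2) applies to $G=\mathrm P\rhobar_f(G_\Q)$.

Let $p$ be odd. Proposition \ref{Cong} gives $p\equiv7\pmod8$. Choose
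$\tau\in I_p$ with $\chi(\tau)=-1$. The two characters of $\rhobar_f|_{I_p}$
are tame and conjugate under Frobenius, so the eigenvalues of $\rhobar_f(\tau)$
have the form $\lambda,\lambda^p$. Their product is
$\lambda^{p+1}=(-1)^{k-1}=-1$. Their ratio $z=\lambda^{p-1}$ therefore satisfies
\begin{equation}\label{Ratio}
z^{(p+1)/2}=(-1)^{(p-1)/2}=-1 .
\end{equation}
Since $4$ divides $(p+1)/2$, the order of $z$ is divisible by $8$. So $G$ has
an element of order $8$, which $A_4$, $S_4$ and $A_5$ do not. Thus $G$ is cyclic
or dihedral of order divisible by $8$, and has an abelian quotient of order $4$.
Now (F1) gives $4\mid p-1$, a contradiction.

Let $p=2$. Then $G$ has odd order and is cyclic by (F2). So the image of
$\rhobar_f$ is abelian of odd order, and is trivial by (F1). Hence
$\Gamma=\rho_f(G_\Q)$ is a pro-$2$ group. By (F1) again $I_p$ maps onto
$\Gamma^\ab$, and so onto $\Gamma$ by Burnside's basis theorem. This is
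impossible, because in a suitable basis $\rho_f(I_p)$ is diagonal while $\Gamma$
contains an antidiagonal matrix. \qed

\smallskip
The case $p=2$ is due to \cite[\S2.6]{CS}, where no hypothesis on $\rhobar_f$ is
made, and we claim no novelty for the pro-$2$ argument.

\subsection{Proof of Proposition \ref{Cong}}\label{HatadaProof}
For $r,s\in\mathbf P^1(\Q)$ define a polynomial in $X$ and $Y$ by
\[
\{r,s\}=\int_r^sf(z)(zX+Y)^{k-2}\,dz+\int_{-r}^{-s}f(z)(-zX+Y)^{k-2}\,dz .
\]
Then $\{r,s\}+\{s,t\}=\{r,t\}$, and $P=\{0,\infty\}$ is a polynomial in $X^2$
and $Y^2$. Its coefficient of $X^{k-2}$ is a nonzero multiple of $L(f,k-1)$,
which is given by an absolutely convergent Euler product. So the coefficients of
$P$ generate a nonzero, finitely generated subgroup $\Lambda\subset\mathbf C$.
Below, $\equiv$ denotes congruence of coefficients modulo $8\Lambda$.

Attach to a cusp $a/c$ in lowest terms the linear form $\pm(aX+cY)$. If
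$ad-bc=1$, substitute $z=(at+b)/(ct+d)$ in the first integral and
$z=(at-b)/(-ct+d)$ in the second. The modularity of $f$ gives
\begin{equation}\label{Edge}
\{b/d,\,a/c\}=P(aX+cY,\ bX+dY).
\end{equation}
Applied to the cusps $0,1,\infty$, this yields
\begin{equation}\label{Relations}
P(Y,X)=-P(X,Y),\qquad P(X,Y)=P(X+Y,Y)+P(X,X+Y).
\end{equation}

For an integral linear form $u$, the square $u^2$ modulo $8$ depends only on
$\pm u$ modulo $4$. Hence \emph{$P(u,v)$ modulo $8\Lambda$ depends only on
$\pm u$ and $\pm v$ modulo $4$}. Up to sign there are six primitive forms modulo
$4$, two above each nonzero form modulo $2$:
\[
X,\ X+2Y;\qquad Y,\ Y+2X;\qquad X+Y,\ X-Y.
\]
Regard these as the three pairs of opposite vertices of an octahedron. Two
vertices $u,v$ are adjacent when they differ modulo $2$, and the two faces on
that edge have third vertices $u+v$ and $u-v$. Label the oriented edge from $v$
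to $u$ by $P(u,v)$ modulo $8\Lambda$. By \eqref{Relations}, reversing an edge
negates its label, and the labels around each face sum to zero. The surface of
the octahedron is simply connected, so the sum of the labels along a path depends
only on its endpoints.

By the Euclidean algorithm, any two cusps are joined by a chain of steps of the
form \eqref{Edge}, and such a chain maps to a path on the octahedron. So
$\{r,s\}$ has coefficients in $\Lambda$, and modulo $8\Lambda$ it depends only
on the vertices attached to $r$ and $s$. In particular,
\begin{equation}\label{Same}
\{j/p,\infty\}\equiv\{0,\infty\}=P\qquad\text{for }
j\in A=\{0,\pm4,\pm8,\dots,\pm2(p-1)\}.
\end{equation}

The set $A=-A$ is a system of residues modulo $p$. So, for either sign,
\[
a_pf(z)=p^{k-1}f(pz)+\frac1p\sum_{j\in A}f\Big(\frac{z\pm j}p\Big).
\]
Insert this in the two integrals defining $P$, with the sign $+$ in the first
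and $-$ in the second. Changing variables, we get
\[
a_pP(X,Y)=P(X,pY)+\sum_{j\in A}\{j/p,\infty\}(pX,\,Y-jX).
\]
Modulo $4$ the forms $pX$, $pY$ and $Y-jX$ are $\pm X$, $\pm Y$ and $Y$. By
\eqref{Same}, each of the $p+1$ terms on the right is therefore $\equiv P$. Thus
multiplication by $(a_p-1-p)/8$ maps $\Lambda$ into itself, and this number is
an algebraic integer. \qed

\begin{remark}
The period formalism is Manin's \cite{Manin}, and its use for such congruences
goes back to Hatada; see also Rustom \cite{Rustom}. The octahedron is the Farey
triangulation of the modular curve $X(4)$. That congruences of Hatada's type
come from modular curves of genus zero was observed by Calegari and Emerton
\cite{CE}.
\end{remark}

\section{A Galois Lifting Problem}

\subsection{The regulator associated to $\rhobar$}
Let $\rhobar$ be exceptional, locally induced and unramified outside
$\{p,\infty\}$, written in a basis in which $G_K$ is diagonal and the rest of
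$\GQp$ is antidiagonal. An antidiagonal matrix has projective order $2$, so $p$
is odd. Let $G=\Gal(L/\Q)$. Let $\PP$ be the prime of $L$ given by our
embedding, with decomposition group $D$, inertia group $I$ and completed ring of
integers $\OO_\PP$. The group $G$ acts by conjugation on the space $V$ of trace
zero matrices over $\Fbar$. Put $e=\mathrm{diag}(1,-1)$ and $\ell=\Fbar e$. Then
$D$ acts on $\ell$ through $\eta$.

Most of the next lemma is in \cite[\S2.3]{Bao}.

\begin{lem}\label{Structure}
We have $L_\PP^I=K$, $V^I=\ell$ and $V^D=0$. The group $G$ is $S_4$ or $A_5$,
and $V$ is irreducible.
\end{lem}

\begin{proof}
The group $I$ is diagonal, hence cyclic. A Frobenius element maps to an
involution outside $I$ which inverts $I$. So $[D:I]=2$ and $L_\PP^I=K$. As
$L\ne\Q$, Minkowski's theorem gives $I\neq1$, whence $V^I=\ell$ and $V^D=0$.

By (F1), $I$ maps onto $G^\ab$. Since Frobenius inverts $I$, we get
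$|G^\ab|\le2$. Moreover, if $|G^\ab|=2$, then $|I|$ is even and $4$ divides
$|G|$. The only nontrivial groups in (F2) with these properties are $S_4$ and
$A_5$. If the semisimple module $V$ were reducible, it would contain a stable
line, and $G$ would permute the one or two eigenlines of a matrix spanning it. A
subgroup of index at most $2$ would then be triangular of order prime to $p$,
hence abelian. Neither $S_4$ nor $A_5$ has such a subgroup.
\end{proof}

For $x\in\OO_\PP^\times$, the product $N_\eta x=\prod_{d\in D}d(x)^{\eta(d)}$
lies in the group $K^1\cong\mu_{p+1}\times\Z_p$ of norm one elements of $K$. Fix
an embedding $\OO_K/p\hookrightarrow\Fbar$.

\begin{definition}\label{RegDef}
For $x\in\OO_\PP^\times$ and $u\in\OO_L^\times$, put
\[
Q(x)=\frac{(N_\eta x)^{p+1}-1}{p}\bmod p\ \in\Fbar,\qquad
\Reg(u)=\sum_{g\in G/D}Q(g^{-1}u)\,ge\ \in V .
\]
\end{definition}

The Fermat quotient $Q$ is a homomorphism with $Q(dx)=\eta(d)Q(x)$ for
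$d\in D$, so $\Reg$ is well defined. We have $Q\ne0$, because
$N_\eta x=x^{|D|}$ on $K^1$. Every homomorphism $\psi:\OO_\PP^\times\to\Fbar$
with $\psi(dx)=\eta(d)\psi(x)$ is a multiple of $Q$, since
$|D|\psi(x)=\psi(N_\eta x)$ and $\Hom(K^1,\Fbar)$ is one-dimensional.

\subsection{Vanishing conditions}
Let $S$ be the space of $G$-equivariant homomorphisms $c:G_L^\ab\to V$ that are
unramified outside $p$ and send the decomposition group at $\PP$ into $\ell$.

\begin{prop}\label{Tangent}
Assume \textup{(C)}. Then $S=0$ if \textup{(U)} holds, and $\dim S=1$ otherwise.
\end{prop}

\begin{proof}
We first show that $\Hom_G(\Cl(L),V)=0$. Each element of $G$ has the eigenvalue
$1$ on $V$, so there is a nonzero $H$-invariant linear form $\mu$ on $V$. If
$c\in\Hom_G(\Cl(L),V)$, then $|H|\mu\circ c$ factors through the norm to
$\Cl(L^H)$, so $\mu\circ c=0$ by (C). The image of $c$ thus spans a proper
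subrepresentation of $V$, and $c=0$.

Let $\mathcal X$ be the Galois group of the maximal abelian pro-$p$ extension of
$L$ unramified outside $p$, and let $U$ be the pro-$p$ completion of
$\prod_{g\in G/D}\OO_{g\PP}^\times$. Class field theory gives an exact sequence
\[
\OO_L^\times\otimes\Z_p\to U\to\mathcal X\to\Cl(L)\otimes\Z_p\to0 .
\]
As $p\nmid|G|$, the ring $\Z_p[G]$ is a product of matrix algebras over discrete
valuation rings. Project the sequence to the factor acting nontrivially on $V$.
The last term becomes zero by the first paragraph. Hence $\Hom_G(\mathcal X,V)$
is the space of $G$-homomorphisms $U\to V$ that kill $\OO_L^\times$.

A $G$-homomorphism $U\to V$ amounts to a $D$-homomorphism
$c_\PP:\OO_\PP^\times\to V$, and its value on a global unit $u$ is
$\sum_{g\in G/D}g\,c_\PP(g^{-1}u)$. The condition at $\PP$ defining $S$ can be
tested on $\OO_\PP^\times$. Indeed, $p\in L_\PP^\times$ is sent to $V^D=0$, and
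$p^{\Z}\OO_\PP^\times$ has index $|I|$ in $L_\PP^\times$, which is prime to $p$.
So the condition says that $c_\PP(x)=tQ(x)e$ for some $t\in\Fbar$. We conclude
that $S\cong\{t\in\Fbar:t\cdot\Reg=0\}$.
\end{proof}

\begin{remark}\label{Gap}
By inflation and restriction, $S$ is the tangent space
$H^1_\Sigma(G_\Q,\mathrm{ad}^0\rhobar)$ of \cite[\S3.1]{Bao}, with scalars
extended to $\Fbar$. So \cite[Lemma 3.2.7]{Bao}, which asserts that this space
vanishes for nicely exceptional $\rhobar$, is equivalent to the assertion that
every such $\rhobar$ satisfies (U).

The argument given there does not establish this. The proof of
\cite[Lemma 3.2.2]{Bao} uses that restriction maps $H^1(\GQp,\ell)$ into
$H^1(G_w,\ell)$ for \emph{every} place $w\mid p$ of $L^D$, where $G_w$ is a
decomposition group. This is true at the place below $\PP$. But a nonzero class
in $H^1(\GQp,\ell)$, transported to $g\PP$, restricts on $G_{L_{g\PP}}$ to a
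nonzero homomorphism with values in $g\ell$. Since $V$ is irreducible, we have
$g\ell\cap\ell=0$ for some $g$, and the inclusion fails at the place below that
$g\PP$.
\end{remark}

\subsection{Proof of Theorem \ref{Finite}}
Let $\rho$ be a lift as in the theorem. We may assume that it takes values in
$\GL_2(\OO)$ and reduces to $\rhobar$, where $\OO$ is the ring of integers of a
finite extension of $\Q_p$, with uniformizer $\pi$. Suppose that
$\mathrm P\rho(G_L)\ne1$, and let $n\geq1$ be the largest integer such that
$\mathrm P\rho(G_L)$ is trivial modulo $\pi^n$. The formula
\[
\mathrm P\rho(g)=1+\pi^nc(g)\quad\text{in }\PGL_2(\OO/\pi^{n+1})
\]
defines a nonzero $G$-equivariant homomorphism $c:G_L^\ab\to V$, unramified
outside $p$. The abelian group $\rho(G_K)$ contains both $\rho(G_{L_\PP})$ and
$\rho(I_p)$, so $c(G_{L_\PP})\subseteq V^I=\ell$. Thus $c\in S$, contrary to
Proposition \ref{Tangent}.

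Hence $\mathrm P\rho$ has finite image. As $p$ is odd, $\det\rho$ is the product
of a character of finite order and the square of a character $\xi$ with values
in $1+\pi\OO$. Then $\rho\otimes\xi^{-1}$ has finite projective image and
determinant of finite order, so it has finite image. \qed

\subsection{Verification of Example \ref{Ex}}\label{ExProof}
The computation \eqref{Ratio} is valid for $p=59$ and shows that $4$ divides
$|I|$. So $|I|=4$ and $|D|=8$. The three vectors $ge$, $g\in G/D$, span the
irreducible module $V$ and hence form a basis. It is therefore enough to find a
unit $u$ with $Q(u)\neq0$.

A generator of $I$ acts on $G/D$ as a transposition, so $F=L^D$ is the cubic
field of discriminant $-59$. Thus $F=\Q(\theta)$ with $\theta^3+2\theta-1=0$,
and $F$ has narrow class number one. Write $59\OO_F=\pp_1\pp_2^2$. The prime
$\PP$ lies over $\pp_1$, and the quadratic extension $L^I/F$ is unramified at
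all finite primes other than $\pp_2$. There is at most one such extension, since
the compositum of two would contain a quadratic extension unramified at all
finite primes. The element $4\theta-3=-\theta(3\theta^2+2)$ generates the
different $\pp_2$ and is $1$ modulo $4$. Hence $L^I=F(\sqrt{4\theta-3})$.

Put $t=-3\theta^2+4\theta-3$. Then
\[
t^2-4=16\theta^2+33\theta-19=(4\theta-3)(1-\theta^2)^2,
\]
so a root $u$ of $x^2-tx+1$ is a unit of $L^I$ of norm one over $F$, and
$N_\eta u=u^8$. In $F_{\pp_1}=\Q_{59}$ we have
\[
\theta\equiv795\pmod{59^2},\qquad t+1\equiv13\cdot59\pmod{59^2}.
\]
So $u^2+u+1=(t+1)u$ has valuation one in $K$. In particular $u-1$ is a unit at
$\PP$, and $u^3-1$ has valuation one. The same then holds for
$(N_\eta u)^{60}-1=(u^3)^{160}-1$, which means that $Q(u)\neq0$. \qed

\end{document}
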